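\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\Xext}{X_\Lambda^{\rm ext}}
\newcommand{\mr}{\check m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Approximate lattices have finite covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

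\begin{abstract}
We prove that the approximate lattices of Bj\"orklund and Hartnick, defined through stationary measures on the hull, are exactly the uniformly discrete approximate subgroups of finite covolume in the sense of Hrushovski. In particular, all of their envelopes are unimodular. A single stationary measure suffices, unless the modular function tends to infinity along the random walk.

We also show that in a non-amenable group every approximate lattice is commensurable to one which is not strong.

Finally, we prove that the third power of a strong approximate lattice contains a model set, and that the fourth power contains one whose window is an identity neighbourhood. Both exponents are optimal; the best previously known exponent was eight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notions of approximate lattice}

This article is concerned with the question of what it should mean for a discrete approximate subgroup of a locally compact second countable (lcsc) group $G$ to have finite covolume. Following Tao \cite{Tao}, a subset $\Lambda\subset G$ is an \emph{approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and $\Lambda^2\subset F\Lambda$ for some finite set $F$. It is \emph{uniformly discrete} if $e$ is isolated in $\Lambda^2$. We write $\Lambda^\infty$ for the group generated by $\Lambda$.

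Bj\"orklund and Hartnick \cite{BH} approached the question through the \emph{hull} $X_\Lambda$, the closure of $\{g\Lambda\mid g\in G\}$ in the compact space $\mathcal C(G)$ of closed subsets of $G$. A probability measure $\nu$ on $\mathcal C(G)$ is \emph{non-trivial} if $\nu(\{\emptyset\})=0$. A probability measure $\mu$ on $G$ is \emph{admissible} if it is absolutely continuous and its support generates $G$ as a semigroup, and $\nu$ is \emph{$\mu$-stationary} if $\mu*\nu=\nu$.

\begin{definition}[\cite{BH}]
A uniformly discrete approximate subgroup $\Lambda\subset G$ is
\begin{enumerate}
\item a \emph{strong approximate lattice} if $X_\Lambda$ carries a non-trivial $G$-invariant probability measure;
\item an \emph{approximate lattice} if $X_\Lambda$ carries a non-trivial $\mu$-stationary probability measure for every admissible $\mu$;
\item a \emph{weak approximate lattice} if it does so for at least one admissible $\mu$;
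\item a \emph{uniform approximate lattice} if $G=\Lambda K$ for a compact set $K$.
\end{enumerate}
\end{definition}

Two further notions were introduced later. Hrushovski \cite[Def.~A.1]{Hr} says that $\Lambda$ has \emph{finite covolume} if $G=\Lambda C$ for a Borel set $C$ of finite left-Haar measure. Machado \cite{MaHigher, MaDef} calls $\Lambda$ a \emph{$\star$-approximate lattice} if there is a non-trivial invariant probability measure on the \emph{extended hull}
\[
\Xext:=\{P\in\mathcal C(G)\mid P^{-1}P\subset\Lambda^2\}\supset X_\Lambda .
\]
We warn the reader that in \cite{Hr, MaDef} the term ``approximate lattice'' refers to finite covolume, and that the sets in (2) are called BH-approximate lattices in \cite{MaDef}. We keep the original terminology. Numbered items of \cite{BH} are quoted from its first arXiv version.

\subsection{Unimodularity and finite covolume}

By \cite[Thm.~5.8]{BH}, a group is unimodular if it contains a strong approximate lattice, or if it is compactly generated and contains a uniform one. Compact generation was removed in \cite{BHS}, and the case of finite covolume is covered by \cite[App.~A]{Hr}. Whether general approximate lattices force unimodularity is asked in \cite[Problem~5]{BH}.

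The closest earlier work is that of Machado \cite[Thm.~1.1]{MaDef}. He showed that finite covolume implies (2). As a partial converse, he showed that an approximate lattice is contained in, though not necessarily commensurable to, a discrete approximate subgroup of finite covolume in the closure of its commensurator. Our main result is the full converse.

\begin{theorem}[Finite covolume]\label{ThmA}
For a uniformly discrete approximate subgroup $\Lambda$ of a lcsc group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Lambda$ is an approximate lattice.
\item $\Lambda$ has finite covolume.
\item $\Lambda$ is a weak approximate lattice and $G$ is unimodular.
\item For some symmetric admissible $\mu$ there is a non-trivial $\mu$-stationary probability measure on $\Xext$.
\end{enumerate}
In particular, every lcsc group containing an approximate lattice is unimodular.
\end{theorem}

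Thus the structure theorems of \cite{Hr, MaLin}, which assume finite covolume, apply to all approximate lattices, and to all weak approximate lattices in unimodular groups.

Some restriction on $G$ or $\mu$ is needed in (iii) and (iv), since the $ax+b$ group contains a weak approximate lattice \cite[Subsec.~5.4]{BH}. We deduce Theorem \ref{ThmA} from the following statement, which makes no assumption on moments or symmetry. Here $\Delta$ is the modular function, normalized by $m(Ag)=\Delta(g)m(A)$ for a left-Haar measure $m$.

\begin{theorem}[Dichotomy for stationary measures]\label{ThmDich}
Let $\Lambda\subset G$ be a uniformly discrete approximate subgroup, let $\mu$ be admissible, and let $s_1,s_2,\dots$ be independent with law $\mu$. If $\Xext$ carries a non-trivial $\mu$-stationary probability measure, then either
\begin{enumerate}[(a)]
\item $G$ is unimodular and $\Lambda$ has finite covolume, or
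\item $\Delta(s_1\cdots s_n)\to\infty$ almost surely.
\end{enumerate}
\end{theorem}

The condition in (b) is sharp, see Example \ref{ExAffine}.

\subsection{Strong approximate lattices and amenability}

In an amenable group every approximate lattice is strong, and \cite[Problem~4]{BH} asks whether this persists without amenability. Counterexamples are now known in particular groups. Machado \cite{MaDef} obtained them from Hrushovski's non-laminar example and inside rank one lattices, and Bj\"orklund and Hartnick \cite{BHqm} constructed others from quasimorphisms. We show that counterexamples exist in every non-amenable group, and in every commensurability class. Two approximate subgroups are \emph{commensurable} if each is covered by finitely many translates of the other.

\begin{theorem}[Amenability]\label{ThmB}
Let $\Lambda_0$ be an approximate lattice in a lcsc group $G$. Then every approximate lattice commensurable to $\Lambda_0$ is strong if and only if $G$ is amenable.
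\end{theorem}

For example, every uniform lattice in ${\rm SL}_3(\R)$ contains a uniform approximate lattice whose hull has no invariant probability measure.

Theorems \ref{ThmA} and \ref{ThmB} determine in which groups the implications
\[
\text{strong approx.\ lattice}\implies\text{approx.\ lattice}\implies\text{weak approx.\ lattice}
\]
can be reversed. Among groups containing an approximate lattice, the first is reversible exactly in the amenable ones. Among groups containing a weak approximate lattice, the second is reversible exactly in the unimodular ones.

\subsection{The optimal exponents in Meyer's theorem}

A \emph{cut-and-project scheme} $(G,H,\Gamma)$ consists of lcsc groups $G,H$ and a lattice $\Gamma<G\times H$ whose projection to $G$ is injective and whose projection to $H$ is dense. Thus $\Gamma$ is the graph of a homomorphism $\tau:\Gamma_G\to H$ with $\Gamma_G<G$. A \emph{model set} is a set $\tau^{-1}(W)$, where the \emph{window} $W\subset H$ is compact with non-empty interior.

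Meyer \cite{Meyer} related uniform approximate lattices in abelian groups to model sets. Machado proved that $\Lambda^4$ contains a model set if $G$ is amenable \cite{MaClosed}, and that $\Lambda^8$ does if $G$ is arbitrary and $\Lambda$ is a $\star$-approximate lattice \cite[Thm.~1.1(1)]{MaDef}. In both results the window is an identity neighbourhood. We determine the best exponents.

\begin{theorem}[Model sets in small powers]\label{ThmC}
Let $\Lambda$ be a strong approximate lattice, or more generally a $\star$-approximate lattice, in a lcsc group $G$. There exist a cut-and-project scheme $(G,H,\Gamma)$ with $\Gamma_G=\Lambda^\infty$, compact symmetric identity neighbourhoods $W_0,W_1\subset H$ and $h_0\in H$ such that
\[
\tau^{-1}(h_0W_0)\subset\Lambda^3,\qquad \tau^{-1}(W_0)\subset\Lambda^4,\qquad \Lambda\subset\tau^{-1}(W_1).
\]
\end{theorem}

Neither exponent can be lowered, even for uniform approximate lattices in countable amenable groups (Proposition \ref{PropSharp}). We do not claim that they are optimal in each individual group.

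The sections are arranged as follows. Section \ref{SecPrelim} contains a packing estimate and the known implications in Theorem \ref{ThmA}. Theorems \ref{ThmA} and \ref{ThmDich} are proved in Section \ref{SecStat}, Theorem \ref{ThmB} in Section \ref{SecAmen} and Theorem \ref{ThmC} in Section \ref{SecModel}. The last two sections are independent of each other.

\section{Separated sets and covolume}\label{SecPrelim}

\subsection{Notation}

Throughout, $\Lambda$ denotes a uniformly discrete approximate subgroup of a lcsc group $G$. We fix a finite symmetric set $F\subset\Lambda^\infty$ with $\Lambda^2\subset F\Lambda$. Then $\Lambda^k\subset F^{k-1}\Lambda\cap\Lambda F^{k-1}$, so every $\Lambda^k$ is closed and discrete, and $\Lambda^\infty$ is countable.

The Chabauty--Fell topology on $\mathcal C(G)$ is compact and metrizable, and $G$ acts jointly continuously by left-translations. If $P_n\to P$, then $P$ is the set of limits of convergent sequences $p_n\in P_n$. It follows that $\Xext$ is a closed invariant set containing $X_\Lambda$. For compact $K\subset G$ the set
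\[
[K]:=\{P\in\mathcal C(G)\mid P\cap K\neq\emptyset\}
\]
is closed. A probability measure $\nu$ is non-trivial if and only if $\sup_K\nu([K])=1$.

We use the right-Haar measure $\mr(A):=m(A^{-1})$, which satisfies $\mr(g^{-1}A)=\Delta(g)\mr(A)$. Since $\Lambda$ is symmetric, it has finite covolume if and only if $G=D\Lambda$ for a Borel set $D$ with $\mr(D)<\infty$.

\subsection{A packing estimate}

\begin{definition}
A Borel set $B\subset G$ is \emph{separated} if $B^{-1}B\cap\Lambda^4\subset\{e\}$.
\end{definition}

Small identity neighbourhoods are separated, and so are left-translates of separated sets. Packings of this kind are used to study finite covolume in \cite[App.~A]{Hr}.

\begin{lemma}\label{LemPack}
Let $B$ be separated.
\begin{enumerate}[(i)]
\item For every Borel set $C\subset G$ we have $\mr(B\cap C\Lambda^2)\leq\mr(C)$.
\item If $p\in P\in\Xext$, $g\in G$ and $K\subset G$ is compact, then
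\[
\mr(\{b\in Bp^{-1}\mid gbP\in[K]\})\leq\Delta(g)\,\mr(K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $B\lambda^{-1}$ with $\lambda\in\Lambda^2$ are pairwise disjoint, because $b\lambda^{-1}=b'\lambda'^{-1}$ implies $b'^{-1}b=\lambda'^{-1}\lambda\in\Lambda^4$. Hence
\[
\mr(B\cap C\Lambda^2)\leq\sum_{\lambda\in\Lambda^2}\mr(B\lambda^{-1}\cap C)\leq\mr(C).
\]
(ii) If $gbP$ meets $K$, then $bp\in g^{-1}KP^{-1}p\subset g^{-1}K\Lambda^2$. Now use right-invariance of $\mr$ and apply (i) with $C=g^{-1}K$.
\end{proof}

\begin{lemma}\label{LemCover}
If every separated set has finite right-Haar measure, then $\Lambda$ has finite covolume.
\end{lemma}

\begin{proof}
Cover $G$ by separated open sets $U_1,U_2,\dots$ and define recursively $B_i:=U_i\setminus(B_1\cup\dots\cup B_{i-1})\Lambda^4$. Then $B:=\bigcup B_i$ is separated and $G=B\Lambda^4=BF^3\Lambda$, where $\mr(BF^3)<\infty$.
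\end{proof}

\subsection{From finite covolume to stationary measures}

The next proposition is known, see \cite[App.~A]{Hr}, \cite[Thm.~1.1(3)]{MaDef} and \cite[Rem.~4.14]{BH}. We include a short proof.

\begin{proposition}\label{PropKnown}
If $\Lambda$ has finite covolume, then $G$ is unimodular and $\Lambda$ is an approximate lattice. If moreover $G$ is amenable, then $\Lambda$ is strong.
\end{proposition}

\begin{proof}
Let $G=D\Lambda$ with $\mr(D)<\infty$, and let $B$ be a separated compact identity neighbourhood. Lemma \ref{LemPack}(i) gives $\Delta(g)\mr(B)=\mr(g^{-1}B)\leq\mr(D)$ for all $g$. Thus $\Delta$ is bounded, hence trivial, and $\mr=m$.

Let $\mathcal K$ be the set of probability measures $\nu$ on $X_\Lambda$ such that
\[
(g\nu)([K])\geq1-\frac{m(D\setminus K)}{m(B)}\qquad\text{for all $g\in G$ and all compact $K\subset G$.}
\]
It is compact, convex and $G$-invariant, it is preserved by convolution with probability measures on $G$, and it consists of non-trivial measures. Since $gB\setminus K\Lambda\subset(D\setminus K)\Lambda$, Lemma \ref{LemPack}(i) shows that $\mathcal K$ contains $m(B)^{-1}\int_B\delta_{b\Lambda}\,dm(b)$. By the Markov--Kakutani theorem, $\mathcal K$ contains a $\mu$-stationary measure for every $\mu$. If $G$ is amenable, it contains an invariant measure.
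\end{proof}

\section{From stationary measures to finite covolume}\label{SecStat}

In the next two subsections $\mu$ is admissible and $\nu$ is a non-trivial $\mu$-stationary probability measure on $\Xext$. We fix a compact set $K\subset G$ with $\nu([K])>0$.

\subsection{The non-unimodular case}

Consider the bounded Borel function
\[
u(g):=\nu(\{P\mid gP\in[K]\}).
\]
By stationarity, $u(g)=\int u(gs)\,d\mu(s)$ for all $g\in G$.

\begin{lemma}\label{LemEscape}
If $\Delta(g_j)\to0$, then $u(g_j)\to0$.
\end{lemma}

\begin{proof}
Put $A_j(P):=\{s\in G\mid g_jsP\in[K]\}$, so that $u(g_j)=\int\mu(A_j(P))\,d\nu(P)$. Fix a non-empty $P\in\Xext$ and $p\in P$. Any compact set $C\subset G$ is covered by finitely many sets $Bp^{-1}$ with $B$ separated, so $\mr(A_j(P)\cap C)\to0$ by Lemma \ref{LemPack}(ii). Since $\mu$ is finite and absolutely continuous, it follows that $\mu(A_j(P))\to0$. Dominated convergence gives the lemma.
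\end{proof}

\begin{proposition}\label{PropDrift}
If $G$ is not unimodular, then $\Delta(s_1\cdots s_n)\to\infty$ almost surely.
\end{proposition}

\begin{proof}
The sequence $u(s_1\cdots s_n)$ is a bounded martingale of expectation $u(e)>0$, so with positive probability it has a positive limit. By Lemma \ref{LemEscape}, the real random walk $S_n:=\log\Delta(s_1\cdots s_n)$ satisfies $\liminf S_n>-\infty$ with positive probability.

Its increments are not almost surely zero, since otherwise $\Delta$ would be trivial on $\supp\mu$ and hence on $G$. A real random walk with this property either tends to $+\infty$ almost surely or satisfies $\liminf S_n=-\infty$ almost surely \cite[Sec.~XII.2]{Feller}. Hence $S_n\to+\infty$.
\end{proof}

\subsection{The unimodular case}

The idea is to start the random walk at $bP$, where $P$ is fixed and $b$ ranges over a translate of a separated set. By the ergodic theorem, almost each of these walks spends a fixed proportion of its time in $[K]$. By the packing estimate, at any given time only a set of parameters $b$ of measure at most $m(K)$ can be there.

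\begin{lemma}\label{LemAC}
Haar measure is absolutely continuous with respect to $\mu_\infty:=\sum_{n\geq1}2^{-n}\mu^{*n}$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\mu$. Then $\rho*\rho$ is an increasing limit of continuous functions and is non-zero, so $\rho*\rho\geq c>0$ on a non-empty open set $O$. The density of $\mu^{*(n+2)}$ at $g$ is thus at least $c\,\mu^{*n}(gO^{-1})$. For every $g$ this is positive for some $n$, because $\bigcup_n(\supp\mu)^n=G$.
\end{proof}

\begin{proposition}\label{PropUni}
If $G$ is unimodular, then every separated set $B$ satisfies
\[
m(B)\leq\frac{m(K)}{\nu([K])}.
\]
\end{proposition}

\begin{proof}
By stationarity and Jensen's inequality, $Tf(P):=\int f(sP)\,d\mu(s)$ defines a contraction of $L^2(\nu)$ which preserves integrals. Put
\[
f_N(P):=\frac1N\sum_{n=1}^NT^n1_{[K]}(P)=\frac1N\sum_{n=1}^N\int_G1_{[K]}(gP)\,d\mu^{*n}(g).
\]
By the mean ergodic theorem, $f_N$ converges in $L^2(\nu)$ to a Borel function $\varphi$ with $0\leq\varphi\leq1$, $T\varphi=\varphi$ and $\nu(\varphi)=\nu([K])$. Choose a subsequence $f_{N_j}$ which converges to $\varphi$ on a $\nu$-conull Borel set $X_0$. For all $n\geq1$, stationarity gives
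\[
\iint|\varphi(bP)-\varphi(P)|^2\,d\mu^{*n}(b)\,d\nu(P)=2\|\varphi\|_2^2-2\langle T^n\varphi,\varphi\rangle=0,
\]
and also $bP\in X_0$ for $(\mu^{*n}\otimes\nu)$-almost all $(b,P)$. By Fubini's theorem and Lemma \ref{LemAC}, $\nu$-almost every $P$ therefore satisfies
\begin{equation}\label{EqGeneric}
f_{N_j}(bP)\longrightarrow\varphi(P)\qquad\text{for $m$-almost every $b\in G$.}
\end{equation}
The set $\{\varphi\geq\nu([K])\}$ has positive measure, so it contains a non-empty $P$ satisfying \eqref{EqGeneric}. Pick $p\in P$. Since $\Delta\equiv1$, Lemma \ref{LemPack}(ii) yields
\[
\int_{Bp^{-1}}f_N(bP)\,dm(b)\leq m(K)\qquad(N\geq1).
\]
Now \eqref{EqGeneric} and Fatou's lemma give $m(B)\,\varphi(P)\leq m(K)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{ThmDich}]
If $G$ is unimodular, then (a) holds by Proposition \ref{PropUni} and Lemma \ref{LemCover}. Otherwise (b) holds by Proposition \ref{PropDrift}.
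\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Proposition \ref{PropKnown}, (ii) implies (i) and (iii). Every symmetric probability measure with positive density is admissible, so (i) implies (iv). Alternative (b) of Theorem \ref{ThmDich} is impossible if $G$ is unimodular. It is also impossible if $\mu$ is symmetric, since $\log\Delta(s_1\cdots s_n)$ then has a symmetric law. Hence each of (iii) and (iv) implies (ii).
\end{proof}

\begin{example}\label{ExAffine}
As in \cite[Subsec.~5.4]{BH}, let $G=\R\rtimes\R$ with product $(b,a)(b',a')=(b+e^ab',a+a')$, and let $\Lambda=\{0\}\rtimes\Z$. Here $\Delta(b,a)=e^{-a}$. Let $\mu$ be admissible and compactly supported, and write $s_1\cdots s_n=(b_n,a_n)$.

If (b) holds, then $\int a\,d\mu<0$. By the law of large numbers $e^{a_n}$ decays exponentially, so $b_n$ converges almost surely. The product of the law of the limit with Haar measure on $\R/\Z$ is a stationary measure on $G/\Lambda=\R\times\R/\Z$, and it pushes forward to $X_\Lambda$. Thus $X_\Lambda$ carries a non-trivial $\mu$-stationary probability measure if and only if (b) holds.
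\end{example}

\section{Approximate lattices which are not strong}\label{SecAmen}

If $G$ is amenable, then every approximate lattice in $G$ is strong by Theorem \ref{ThmA} and Proposition \ref{PropKnown}. To prove Theorem \ref{ThmB}, we may therefore assume that $G$ is non-amenable and that $\Lambda_0$ is strong. We have to construct a commensurable approximate lattice $\Lambda$ which is not strong. In this section we abbreviate $L:=\Lambda_0^\infty$.

\subsection{Two tools}

Since $G$ is non-amenable, it has a minimal strongly proximal action on a compact Hausdorff space $Z$ with more than one point \cite[Ch.~III]{Glasner}. This means that the $G$-orbit closure of any Radon probability measure on $Z$ contains all Dirac measures. In particular, $Z$ has no invariant probability measure.

\begin{lemma}\label{LemOrbits}
Every $L$-orbit in $Z$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is the uniform measure on a finite orbit. For non-empty $P\in X_{\Lambda_0}$ the measure $\kappa_P:=p\kappa$ does not depend on $p\in P$, because $P^{-1}P\subset L$. The map $P\mapsto\kappa_P$ is continuous and $G$-equivariant. Integrating it against a non-trivial invariant measure on $X_{\Lambda_0}$ gives an invariant probability measure on $Z$, which is impossible.
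\end{proof}

The second tool is a theorem of Haxell \cite{Haxell}: \emph{if the vertices of a finite graph of maximal degree at most $d$ are partitioned into classes of size at least $2d$, then some independent set meets every class.} By compactness, this also holds for countable graphs partitioned into finite classes.

\subsection{The construction}

We look for a set $\Lambda$ in which pairs $\{x,xf_j\}$ occur near every point, but never at positions $x$ for which $x^{-1}z$ lies in a certain open set $U_j\subset Z$. Most of the work goes into making $\Lambda$ symmetric.

Choose distinct $f_1,f_2,f_3\in L\setminus\{e\}$ and put $\Phi:=\{e,f_1,f_2,f_3\}$. As $Z$ is infinite, there are $z_1,z_2,z_3\in Z$ such that the three sets $\{z_j,f_j^{-1}z_j\}$ are pairwise disjoint. Let $S_0$ be their union.

By Lemma \ref{LemOrbits}, for each $z'\in Z$ there are $32$ elements $\gamma\in L$ with $\gamma^{-1}z'\notin\Phi S_0$. These elements map some neighbourhood of $z'$, via $\gamma^{-1}$, into the complement of some neighbourhood of the finite set $\Phi S_0$. By compactness of $Z$ we obtain a finite set $E\subset L$ and an open set $S\supset\Phi S_0$ such that
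\begin{equation}\label{EqMany}
|\{\gamma\in E\mid\gamma^{-1}z'\notin S\}|\geq32\qquad\text{for all }z'\in Z.
\end{equation}
Choose open sets $U_j\ni z_j$ so small that the sets $V_j:=U_j\cup f_j^{-1}U_j$ are pairwise disjoint and satisfy $\Phi V_j\subset S$. Finally, fix $z\in Z\setminus S$.

Let $\cG$ be the graph on $L$ whose edges are the pairs $\{y,yf_j\}$ with $y^{-1}z\in U_j$. Both endpoints $y'$ of such an edge satisfy $y'^{-1}z\in V_j$. Since the $V_j$ are disjoint, every vertex of $\cG$ has degree at most $2$. Call $x\in L$ \emph{good} if $x^{-1}z\notin S$. If $x$ is good, then all points of $x\Phi$ are isolated in $\cG$. In particular, $e$ is isolated.

\begin{lemma}\label{LemConstr}
There is an approximate lattice $\Lambda\subset L$, commensurable to $\Lambda_0$, such that
\begin{enumerate}[(i)]
\item $\Lambda$ contains no edge of $\cG$;
\item every non-empty $P\in X_\Lambda$ contains a pair $\{y,yf_j\}$ with $y\in G$ and $j\in\{1,2,3\}$.
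\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be good. The three points $(xf_j)^{-1}$ are distinct, so we can choose $j(x)$ such that $(xf_{j(x)})^{-1}$ is not adjacent to $x^{-1}$. The symmetric set
\[
Q_x:=\{x,\;xf_{j(x)},\;x^{-1},\;(xf_{j(x)})^{-1}\}
\]
then contains no edge of $\cG$, as its first two points are isolated.

Say that distinct good points $x,x'$ are \emph{in conflict} if an edge of $\cG$ joins $Q_x$ to $Q_{x'}$. At most $4$ vertices $y$ are adjacent to $Q_x$. If such a $y$ lies in $Q_{x'}$, then $y^{-1}\in x'\Phi$, which leaves at most $4$ choices for $x'$. Hence each good point is in conflict with at most $16$ others.

Let $C\subset\Lambda_0$ be maximal such that the sets $cE$, $c\in C$, are pairwise disjoint. Then $\Lambda_0\subset CEE^{-1}$. By \eqref{EqMany} with $z'=c^{-1}z$, each set $cE$ contains at least $32$ good points. Haxell's theorem provides good points $x_c\in cE$, no two of which are in conflict. Define
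\[
A:=\{x_c\mid c\in C\},\qquad\Lambda:=\{e\}\cup\bigcup_{x\in A}Q_x.
\]
Then $\Lambda$ is symmetric, contains $e$ and satisfies (i).

We have $\Lambda\subset\Lambda_0^k$ for some $k$, and $\Lambda_0\subset AE^{-1}EE^{-1}$. Hence there is a finite set $E'$ with
\[
\Lambda^2\cup\Lambda_0\subset\Lambda_0^{2k}\subset AE'\subset\Lambda E'.
\]
Thus $\Lambda$ is a uniformly discrete approximate subgroup commensurable to $\Lambda_0$. It inherits finite covolume from $\Lambda_0$, so it is an approximate lattice by Theorem \ref{ThmA}.

For (ii), let $g_n\Lambda\to P$ and $p\in P$. Write $p=\lim g_na_n\gamma_n$ with $a_n\in A$ and $\gamma_n\in E'$. Along a subsequence, $\gamma_n=\gamma$ and $j(a_n)=j$ are constant. Then $y:=p\gamma^{-1}=\lim g_na_n$ and $yf_j=\lim g_na_nf_j$ both lie in $P$.
\end{proof}

\subsection{Absence of invariant measures}

The argument below is a topological form of the disjointness of boundaries from measure-preserving systems. A measurable form was applied to hulls in \cite{BHS}.

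\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\Lambda$ be as in Lemma \ref{LemConstr}, and suppose that $\nu$ is a non-trivial invariant probability measure on $X_\Lambda$. Let $J$ be the orbit closure of $(\Lambda,z)$ in $X_\Lambda\times Z$. It surjects onto $X_\Lambda$, so $\nu$ lifts to a Radon probability measure $\widetilde\nu$ on $J$.

Given $z'\in Z$, there is a net $(g_\alpha)$ which moves the $Z$-marginal of $\widetilde\nu$ to $\delta_{z'}$. Any accumulation point of $g_\alpha\widetilde\nu$ has marginals $\nu$ and $\delta_{z'}$, so it equals $\nu\otimes\delta_{z'}$. Therefore
\[
\supp\nu\times Z\subset J.
\]

Pick a non-empty $P\in\supp\nu$ and a pair $\{y,yf_j\}\subset P$, and put $z':=yz_j$. Choose open neighbourhoods $O$ of $e$ and $O'$ of $z'$ such that
\[
O^{-1}f_jO\cap\Lambda^2\subset\{f_j\}\qquad\text{and}\qquad(yO)^{-1}O'\subset U_j.
\]
Since $(P,z')\in J$, there exist $g\in G$ and $x,x'\in\Lambda$ with $gx\in yO$, $gx'\in yf_jO$ and $gz\in O'$. Then $x'=xf_j$ and $x^{-1}z=(gx)^{-1}gz\in U_j$. So $\{x,x'\}$ is an edge of $\cG$, contradicting Lemma \ref{LemConstr}(i).
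\end{proof}

\section{Model sets in small powers}\label{SecModel}

As in \cite{MaDef}, we first pass from the hull to an action of $\Lambda^\infty$ by means of a transverse measure. Machado then applies a version of the combinatorial argument of Massicot and Wagner \cite{MW}. We use instead a local version of the Jacobs--de Leeuw--Glicksberg decomposition \cite{dLG} of a unitary representation into an almost periodic part and its complement.

\subsection{The transverse representation}

The construction in the next lemma is standard, compare \cite{BHK, MaDef}.

\begin{lemma}\label{LemRep}
Let $\Lambda$ be a $\star$-approximate lattice. There are a unitary representation $\pi$ of $\Lambda^\infty$ on a separable Hilbert space $\cH$ and a vector $\xi\in\cH$ such that
\begin{enumerate}[(R1)]
\item $\langle\pi(\gamma)\xi,\xi\rangle=0$ for all $\gamma\in\Lambda^\infty\setminus\Lambda^2$;
\item $0$ is not in the weak closure of $\pi(\Lambda)\xi$.
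\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be a non-trivial invariant probability measure on $\Xext$. By Theorem \ref{ThmA}, $G$ is unimodular. Put $Y_0:=\{P\in\Xext\mid e\in P\}$ and $Y:=\Lambda^\infty Y_0$. For Borel sets $C\subset G$ and $A\subset Y$ define
\[
N(C,A):=\int|\{g\in C\mid g^{-1}P\in A\}|\,d\nu(P).
\]
For each $P$, the set of $g$ with $g^{-1}P\in Y$ is the countable set $P\Lambda^\infty$, so the integrand is Borel by the Lusin--Novikov theorem. Clearly $N$ is a measure in each variable, and
\[
N(hC,A)=N(C,A)=N(C\gamma^{-1},\gamma A)\qquad(h\in G,\ \gamma\in\Lambda^\infty).
\]
If $A\subset\gamma Y_0$, then the integrand is at most $|P\cap C\gamma|$, which for compact $C$ is bounded in $P$. In this case $N(\cdot,A)$ is a multiple of $m$. By countable additivity, $N(C,A)=m(C)\sigma(A)$ for a $\sigma$-finite measure $\sigma$ on $Y$. Unimodularity shows that $\sigma$ is $\Lambda^\infty$-invariant, and non-triviality of $\nu$ shows that $\sigma(Y_0)>0$.

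Let $U$ be an open identity neighbourhood with $U^{-1}U\cap\Lambda^6=\{e\}$. We have $g^{-1}P\in\Lambda Y_0$ if and only if $g\in P\Lambda$. Since $(P\Lambda)^{-1}P\Lambda\subset\Lambda^4$, the set $P\Lambda$ meets $U$ at most once. Hence $\sigma(\Lambda Y_0)\leq m(U)^{-1}<\infty$.

Let $\pi$ be the Koopman representation on $L^2(Y,\sigma)$ and let $\xi:=1_{Y_0}$. If $P\in Y_0\cap\gamma Y_0$, then $e,\gamma\in P$, so $\gamma\in\Lambda^2$. This gives (R1). Property (R2) holds because $\langle\pi(\lambda)\xi,1_{\Lambda Y_0}\rangle=\sigma(Y_0)$ for all $\lambda\in\Lambda$.
\end{proof}

\subsection{Almost periodic vectors}

The following proposition makes no use of the ambient group $G$.

\begin{proposition}\label{PropModel}
Suppose that $(\pi,\xi)$ satisfies (R1) and (R2). Then there are a lcsc group $H$, a homomorphism $\tau:\Lambda^\infty\to H$ with dense image, an open identity neighbourhood $V\subset H$ and $h_0\in H$ such that $\tau(\Lambda)$ is relatively compact and
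\[
\tau^{-1}(h_0V)\subset\Lambda^3,\qquad\tau^{-1}(V)\subset\Lambda^4.
\]
\end{proposition}

\begin{proof}
Let $\cH_c$ be the set of $\eta\in\cH$ for which $\pi(\Lambda)\eta$ is relatively compact in norm. This is a closed subspace. It is $\pi$-invariant because each set $\Lambda\gamma$ is covered by finitely many left-translates of $\Lambda$. Write $\xi=\xi_c+\xi_w$ with $\xi_c\in\cH_c$ and $\xi_w\in\cH_c^\perp$.

Let $\Sigma$ be the closure of $\pi(\Lambda)$ in the weak operator topology. It is a compact set of contractions which preserve $\cH_c$ and $\cH_c^\perp$. Since multiplication is separately continuous and $\pi(F)\Sigma$ is closed, we have
\begin{equation}\label{EqSigma}
\Sigma\Sigma\subset\pi(F)\Sigma.
\end{equation}

\emph{Step 1: Some $s\in\Sigma$ annihilates $\xi_w$.} By lower semicontinuity of the norm, we can choose $s\in\Sigma$ minimizing $\|s\xi_w\|$. Put $\eta:=s\xi_w\in\cH_c^\perp$. For $t\in\Sigma$, minimality and \eqref{EqSigma} give $\|t\eta\|\geq\|\eta\|$, hence $\|t\eta\|=\|\eta\|$. So $\Sigma\eta$ is a weakly compact subset of a sphere, and is therefore compact in norm. Thus $\eta\in\cH_c\cap\cH_c^\perp=\{0\}$.

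It follows that $s\xi=s\xi_c$. By (R2), $\xi_c\neq0$.

\emph{Step 2: The group $H$.} Put $\tau(\gamma):=\pi(\gamma)|_{\cH_c}$. Let $H$ be the closure of $\tau(\Lambda^\infty)$ in the unitary group of $\cH_c$, which is a Polish group in the strong operator topology. By a diagonal argument, every sequence $(\lambda_n)$ in $\Lambda$ has a subsequence along which both $\tau(\lambda_n)$ and $\tau(\lambda_n^{-1})$ converge strongly. The limits are mutually inverse isometries. Hence $W:=\overline{\tau(\Lambda)}\subset H$ is compact.

Choose a net $(\lambda_\alpha)$ in $\Lambda$ with $\pi(\lambda_\alpha)\to s$ weakly. By compactness of $W$, we have $h_0:=s|_{\cH_c}\in W$. Define the open identity neighbourhood
\[
V:=\{h\in H\mid\langle h\xi_c,\xi_c\rangle\neq0\}.
\]

\emph{Step 3: The inclusions.} Since $s\xi=h_0\xi_c\in\cH_c$, we have for $\gamma\in\Lambda^\infty$
\[
\langle h_0^{-1}\tau(\gamma)\xi_c,\xi_c\rangle=\langle\pi(\gamma)\xi,s\xi\rangle=\lim_\alpha\,\langle\pi(\lambda_\alpha^{-1}\gamma)\xi,\xi\rangle.
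\]
If $\tau(\gamma)\in h_0V$, then this number is non-zero. By (R1), $\lambda_\alpha^{-1}\gamma\in\Lambda^2$ for some $\alpha$, so $\gamma\in\Lambda^3$.

If $\tau(\gamma)\in V$, then $h_0\tau(\gamma)$ lies in the open set $h_0V$. As $h_0\in W$, there is $\lambda\in\Lambda$ with $\tau(\lambda\gamma)\in h_0V$. Hence $\lambda\gamma\in\Lambda^3$ and $\gamma\in\Lambda^4$.

Finally, density of $\tau(\Lambda^\infty)$ gives $V\subset\overline{\tau(\Lambda^4)}\subset W^4$, so $H$ is locally compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Apply Lemma \ref{LemRep} and Proposition \ref{PropModel}, and keep the notation of the last proof. Let $\Gamma<G\times H$ be the graph of $\tau$. It projects injectively to $G$ and densely to $H$. It is discrete, because $\tau^{-1}(V)\subset\Lambda^4$ and $\Lambda^4$ is discrete.

By Theorem \ref{ThmA} we have $G=D\Lambda$ with $\mr(D)<\infty$. Since $H=V\tau(\Lambda^\infty)$, every coset in $(G\times H)/\Gamma$ contains a point $(d\lambda,v)$ with $d\in D$, $\lambda\in\Lambda$ and $v\in V$. It then also contains $(d,v\tau(\lambda)^{-1})\in D\times W^5$. Thus $G\times H=(D\times W^5)\Gamma$. By Proposition \ref{PropKnown}, applied to $\Gamma$, the group $G\times H$ is unimodular, and so $\Gamma$ is a lattice.

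It remains to take for $W_0$ a compact symmetric identity neighbourhood contained in $V$, and to put $W_1:=W^4$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proposition}\label{PropSharp}
The discrete group $G$ of finitely supported permutations of $\{1,2,\dots\}$ contains a strong uniform approximate lattice $\Lambda$ such that $\Lambda^2$ contains no model set, and $\Lambda^3$ contains no model set whose window contains the identity.
\end{proposition}

\begin{proof}
Let $A<G$ be the infinite simple group of even permutations. We first show that every model set in $G$ is a non-empty union of $A$-cosets.

Let $(G,H,\Gamma)$ be a cut-and-project scheme. The trivial group $\Gamma\cap(\{e\}\times H)$ is a lattice in the open subgroup $\{e\}\times H$, so $H$ is compact. Also, $G/\Gamma_G$ has a finite invariant measure, so $\Gamma_G$ has finite index and contains $A$. The simple group $A$ contains $(\Z/2\Z)^n$ for all $n$, hence embeds into no unitary group ${\rm U}(d)$. By the Peter--Weyl theorem, $\tau|_A$ is trivial. This proves the claim, and shows that a model set contains $A$ if its window contains $e$.

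Put $I:=\{1,2,3,4\}$ and $\varepsilon(g):=\operatorname{sign}(g(2)-g(1))$. Define
\[
E:=\{g\in G\setminus A\mid g(I)\cap I=\emptyset,\ \varepsilon(g)=\varepsilon(g^{-1})\},\qquad\Lambda:=E\cup\{e\}.
\]
Then $\Lambda$ is symmetric. For any $g\in G$ there is $f\in\Sym(8)$ with $gf(I)\cap I=\emptyset$. On the set of $g$ with $g(I)\cap I=\emptyset$, right-multiplication by $(1\,2)$ reverses $\varepsilon(g)$ and preserves $\varepsilon(g^{-1})$, while right-multiplication by $(3\,4)$ preserves both signs and changes the parity. Hence $G=E\Sym(8)$, so $\Lambda$ is a uniform approximate lattice. It is strong because $G$ is amenable.

Let $t:=(1\,2)(3\,4)\in A$. For $g\in E$ we have $\varepsilon(tg)=\varepsilon(g)$ and $\varepsilon((tg)^{-1})=-\varepsilon(g^{-1})$. Thus $tE\cap E=\emptyset$, that is, $t\notin E^2$. Since
\[
\Lambda^3\cap A=\Lambda^2\cap A=E^2\qquad\text{and}\qquad\Lambda^2\setminus A=E\not\ni(1\,2),
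\]
the set $\Lambda^3$ does not contain $A$, and $\Lambda^2$ contains neither coset of $A$.
\end{proof}

\end{document}
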